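\documentclass{amsart}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Conjecture}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\partial}

\begin{document}

\title{A zero-free disk for the random assignment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moment generating function of the optimal $k$-assignment in an $m\times n$-matrix of independent exp(1)-variables has no zeros in the disk $|t|\le c\,mn/k$, where $c>0$ is an absolute constant. W\"astlund has conjectured that the open disk of radius $mn/k$ is zero-free; we do not obtain this sharp constant. Our disk suffices to confirm his prediction that in the $n$ by $n$ problem the $s$th cumulant is $O(n^{1-s})$. We prove that every rescaled cumulant converges, and that the third has the limit he predicted. For all $k$, $m$ and $n$ we obtain a Berry--Esseen bound of order $k^{-1/2}$, Cram\'er-type tail estimates and a local limit theorem.
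\end{abstract}
\maketitle

\section{Introduction}

Consider an $m$ by $n$ matrix of independent exponential random variables of mean 1. We choose $k$ entries in distinct rows and distinct columns so as to minimize their sum, and call the minimum $C_{k,m,n}$. We write $C_n=C_{n,n,n}$.

Aldous \cite{A} proved that $\E C_n\to\zeta(2)$. The exact formula
\begin{equation}\label{eq:mean}
\E C_{k,m,n}=\sum_{i,j\ge0,\ i+j<k}\frac1{(m-i)(n-j)}
\end{equation}
was conjectured in \cite{CS} and proved in \cite{LW04} and \cite{NPS}. W\"astlund \cite{W10} showed that $n\operatorname{var}C_n\to4\zeta(2)-4\zeta(3)$. Recently Mordant \cite{Mo} proved a central limit theorem for the $n$ by $n$ problem with uniform entries.

Finer information is carried by the moment generating function and the cumulants $\kappa_s$,
\[
F_{k,m,n}(t)=\E e^{tC_{k,m,n}}=\exp\Big(\sum_{s\ge1}\kappa_s(C_{k,m,n})\frac{t^s}{s!}\Big).
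\]
Alm and Sorkin \cite{AS} computed this function for $k\le4$, and W\"astlund \cite{W26} found a recursion for every $k$. The function is rational, with its first pole at
\[
R=mn/k.
\]
The following two predictions are made in \cite{W26}.

\begin{Conjecture}\label{C:cum}
For fixed $s$, the cumulant $\kappa_s(C_n)$ is of order $n^{1-s}$. Moreover, $n^2\kappa_3(C_n)$ tends to
\begin{equation}\label{eq:g3}
24\zeta(2)-48\zeta(3)+18\zeta(4)+48\zeta(5)-24\zeta(2)\zeta(3)\approx3.5787.
\end{equation}
\end{Conjecture}

\begin{Conjecture}\label{C:disk}
$F_{k,m,n}(t)\ne0$ for all complex $t$ with $|t|<R$.
\end{Conjecture}

The first was known for $s=1,2$. For $s\ge3$, a central limit theorem gives only $o(n^{-s/2})$, even if all moments converge.

\subsection{The Main Theorem}
We prove Conjecture \ref{C:disk} up to a constant factor in the radius.

\begin{Thm}[Main Theorem]\label{T:main}
There is an absolute constant $c>0$ such that, for all $1\le k\le m,n$, the function $F_{k,m,n}$ has no zeros in $|t|\le cR$. For every $s\ge1$,
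\begin{equation}\label{eq:cum}
|\kappa_s(C_{k,m,n})|\le 3k\,s!\,(cR)^{-s}.
\end{equation}
\end{Thm}

\begin{Example}
For $k=2$ we have
\[
F_{2,m,n}(t)=\frac{1-\frac t{mn}}{\big(1-\frac{2t}{mn}\big)\big(1-\frac t{(m-1)n}\big)\big(1-\frac t{m(n-1)}\big)},
\]
so the only zero is at $2R$.
\end{Example}

When $k=m=n$, the bound \eqref{eq:cum} has the order predicted in Conjecture \ref{C:cum}. We can say more.

\begin{Thm}\label{T:limit}
For every $s$, the limit $\gamma_s=\lim_{n\to\infty}n^{s-1}\kappa_s(C_n)$ exists and is finite. The number $\gamma_3$ is given by \eqref{eq:g3}.
\end{Thm}

Linusson and W\"astlund \cite{LW00} placed the assignment problem in a larger family admitting exact reductions, and treated $m$ and $n$ as variables. In Section \ref{S:comp} we recall W\"astlund's recursion for $F_{k,m,n}$, and turn it into two sequences of polynomials, one for the rows and one for the columns. In Section \ref{S:proof} we locate the zeros of these polynomials and join the two sequences halfway. Section \ref{S:cons} contains the normal approximations, and Theorem \ref{T:limit} is proved in Section \ref{S:asym}.

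\section{Computation of $F_{k,m,n}(t)$}\label{S:comp}

Two observations from \cite{LW00} have analogues in this section. Suppose that the zeros of a matrix are optimally covered by $i$ rows and $j$ columns. Subtracting the least uncovered entry from the uncovered entries, and adding it to the doubly covered ones, lowers the optimum by $k-i-j$ times that entry. If the uncovered entries are independent exp(1)-variables, the least of them has rate $(m-i)(n-j)$.

Secondly, the probability that an entry is used equals the expected gain from replacing it by zero. The proof is an integration by parts, and applies equally to $e^{tC}$. If $C'$ is the optimum after the replacement, then
\[
\E e^{tC}-\E e^{tC'}=t\,\E\big[e^{tC};\ \text{the entry is used}\big].
\]
By integrating in this way over the entries of an auxiliary row, W\"astlund obtained a closed recursion. We state it in terms of walks on the pairs $(i,j)$.

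Let $i,j\ge0$ and $d=k-i-j\ge0$. From $(i,j)$ we allow the following steps.
\[
\begin{array}{l|cccc}
\text{step to}&(i,j)&(i,j+1)&(i-1,j)&(i-1,j+1)\\ \hline
\text{allowed if}&d\ge1&d\ge1&i\ge1&i\ge1\\[2pt]
\text{weight}&\dfrac{dt}{(m-i)(n-j)}&\dfrac{dt}{m-i}&\dfrac1{n-j}&1
\end{array}
\]
The weight of a walk is the product of the weights of its steps. Note that
\begin{equation}\label{eq:pole}
\frac d{(m-i)(n-j)}\le\frac{k-i}{(m-i)n}\le\frac1R\qquad(d\ge1),
\end{equation}
so sums over walks converge absolutely for $|t|<R$.

\begin{Thm}[W\"astlund \cite{W26}]\label{T:walk}
For $|t|<R$, the total weight of the walks from $(k,0)$ to $(0,k)$ is $F_{k,m,n}(t)$.
\end{Thm}

This is the recursion in Section 2.3 of \cite{W26}, multiplied by $d!\,t^d$. In the notation used there, the walks from $(i,j)$ to $(0,k)$ have total weight $d!\,t^dF^{(d)}_{k-j,m,n-j}$.

\begin{Example}
A walk with exactly one factor $t$ leaves the line $d=0$ once, with weight $1/(n-j)$, and returns with weight $t/(m-i)$ for some $i<k-j$. This gives \eqref{eq:mean}.
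\end{Example}

We use Theorem \ref{T:walk} to define $F=F_{k,m,n}$ for all \emph{real} $m,n\ge k$. It is continuous in $(t,m,n)$ for $|t|<R$.

\subsection{The row and column polynomials}
Let $|t|<R$ and $f_0=1$. For integers $1\le v\le k$ with $v<n$, let $f_v(z)$ be the polynomial of degree $v$ satisfying
\begin{equation}\label{eq:f}
pf_v-(1-z+\theta z)f_v'=pzf_{v-1},\qquad p=n-v,\quad\theta=\theta_v=\frac t{m-k+v}.
\end{equation}
In the basis $1,z,\dots,z^v$, the operator on the left is triangular with diagonal entries $p+d-\theta d$. These are nonzero by \eqref{eq:pole}, so $f_v$ is well defined. Let $g_v$ be the same polynomial with $m$ and $n$ interchanged.

We write $w=z-1$, and let $f[d]$ denote the coefficient of $w^d$ in $f$. Then \eqref{eq:f} reads
\begin{equation}\label{eq:coef}
(p+d-\theta d)f_v[d]=\theta(d+1)f_v[d+1]+p\big(f_{v-1}[d]+f_{v-1}[d-1]\big).
\end{equation}

\begin{Prop}\label{P:glue}
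Let $m,n>k$. Then all $f_v[d]$ and $g_v[d]$ have nonnegative Taylor coefficients in $t$, and $F=f_k(1)=g_k(1)$. If $0\le v<k$ and $r=k-v$, then
\begin{equation}\label{eq:glue}
F=\sum_{d=0}^r(zg_{r-1})[d]\cdot\frac{t^df^{(d)}_{v+d}(1)}{\prod_{l=1}^d(n-v-l)(m-r+l)}.
\end{equation}
\end{Prop}

\begin{proof}
Write $(p)_d=p(p+1)\cdots(p+d-1)$. We claim that
\begin{enumerate}
\item[(a)] the walks from $(k,0)$ to $(k-v,v-d)$ have total weight $f_v[d]/(n-v)_d$;
\item[(b)] the walks from $(v-d,k-v)$ to $(0,k)$ have total weight $d!\,t^dg_v[d]/(m-v)_d$.
\end{enumerate}
Let $W_v(d)$ be the total weight in (a). Then $W_0(0)=1$, and splitting according to the last step gives
\[
W_v(d)=\frac{d\theta}{p+d}W_v(d)+(d+1)\theta W_v(d+1)+\frac{W_{v-1}(d-1)}{p+d}+W_{v-1}(d).
\]
Multiplied by $(p)_{d+1}$, this is \eqref{eq:coef}.

Let $G_v(d)$ be the total weight in (b), and put $q=m-v$ and $y=n-k+v$. Splitting according to the first step gives
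\[
G_v(d)=\frac{dt}{(q+d)y}G_v(d)+\frac{dt}{q+d}G_{v-1}(d-1)+\frac{G_v(d+1)}y+G_{v-1}(d).
\]
Multiplied by $(q)_{d+1}/(d!\,t^d)$, this is \eqref{eq:coef} for $g$. This proves (a) and (b), and with them the first two assertions.

Every walk from $(k,0)$ to $(0,k)$ passes exactly once from $j=v$ to $j=v+1$. It does so from some point $(r-d,v)$, and by (a) the walks up to that point have weight $f_{v+d}[d]/(n-v-d)_d$. By (b), the two possible steps, together with the rest of the walk, contribute
\[
\frac{d!\,t^d}{(m-r+1)_d}\big(g_{r-1}[d-1]+g_{r-1}[d]\big).
\]
Summing over $d$ gives \eqref{eq:glue}.
\end{proof}

\begin{Lemma}\label{L:crude}
If $|t|\le R/2$, then $|f_v(1)|\le4^v$ and $|F(t)|\le4^k$. For integers $m,n\ge k$ we have $\operatorname{var}C_{k,m,n}\ge k/(8R^2)$.
\end{Lemma}

\begin{proof}
Let $a_v(d)$ be the coefficient of $z^d$ in $f_v$. By \eqref{eq:f},
\[
(p+d-\theta d)a_v(d)=pa_{v-1}(d-1)+(d+1)a_v(d+1).
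\]
Iterating, we express $f_v(1)$ as a positive linear combination of products of at most $2v$ factors $(1-\alpha t)^{-1}$. Each $\alpha$ is of the form $(k-i-j)/((m-i)(n-j))$, so $0\le\alpha\le1/R$. The combination is convex, because \eqref{eq:f} gives $f_v(1)=1$ at $t=0$. This proves the bound on $f_v(1)$, and hence the bound on $F$ when $m,n>k$.

For such $m$ and $n$, the distribution with generating function $F$ is therefore a mixture of sums of at most $2k$ independent exponential variables. By the Cauchy--Schwarz inequality, its variance is at least $F'(0)^2/(2k)$. Both inequalities extend to $m,n\ge k$ by continuity. Finally, \eqref{eq:mean} gives $F'(0)\ge k/(2R)$.
\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

We use two classical results; see \cite{RS} for the second.

\emph{Carath\'eodory's inequality.} If $h=\sum_{s\ge1}h_st^s$ is holomorphic and $\operatorname{Re}h\le A$ in $|t|<\rho$, then $|h_s|\le2A\rho^{-s}$.

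\emph{The Grace--Walsh--Szeg\H o theorem.} Let $P$ be a symmetric polynomial of degree at most one in each variable. If $\eta_1,\dots,\eta_r$ lie in a disk, then $P(\eta_1,\dots,\eta_r)=P(\eta,\dots,\eta)$ for some $\eta$ in that disk.

Fix the constants
\[
\epsilon=1/1920,\qquad K=30/\epsilon,\qquad c_1=1/(4K),\qquad c_2=c_1^2/128.
\]
We need three lemmas, which are proved in Sections \ref{S:ends}--\ref{S:middle}. The first concerns the beginning of the sequence $f_v$, where $\theta_v$ may be very large.

\begin{Lemma}\label{L:ends}
If $|t|\le c_1R$ and $v\le\min(k,c_1n)$, then all zeros of $f_v$ satisfy $|z|\le Kv/n\le1/4$.
\end{Lemma}

In the other two lemmas we assume that
\begin{equation}\label{eq:comp}
k\ge2/c_1\quad\text{and}\quad k\le m,n\le k/c_1.
\end{equation}
Then $k\le R\le k/c_1^2$, and we write $t=k\tau$. Let $v_1=\lfloor c_1n\rfloor$. For $v_1\le v\le k$, define
\[
z_v=\frac1{1-\theta_v},\qquad D_v=\Big\{z:|z-z_v|\le\frac{n-v}{16n}\Big\}.
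\]

\begin{Lemma}\label{L:bulk}
Assume \eqref{eq:comp} and $|\tau|\le c_2$. The disks $D_v$ decrease with $v$. If $v_1\le v\le k$ and $v<n$, then
\begin{equation}\label{eq:logder}
f_v\ne0\quad\text{and}\quad|f_v'/f_v|\le4v
\end{equation}
on $D_v$. For every $v\le k/2$, \eqref{eq:logder} holds on the disk $|w|\le1/50$.
\end{Lemma}

When $n-k$ is small, the last disk $D_k$ need not contain the point $z=1$. For this reason we stop halfway and use \eqref{eq:glue}. For $m,n>k$, put
\[
v_0=\lfloor k/2\rfloor,\qquad r=k-v_0,\qquad p_0=n-v_0,\qquad q_0=m-r,
\]
and define
\[
h_d=\frac{k^df^{(d)}_{v_0+d}(1+w)}{\prod_{l=1}^d(p_0-l)(q_0+l)},\qquad U(\tau,w,\eta)=\sum_{d=0}^r\binom rdh_d\,\eta^d.
\]

\begin{Lemma}\label{L:middle}
There is an absolute constant $c_3>0$ such that, if \eqref{eq:comp} holds and $m,n>k$, then $U(\tau,0,\eta)\ne0$ for $|\tau|,|\eta|\le c_3$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
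Since $F(0)=1$, Hurwitz's theorem allows us to assume that $m,n>k$. If $k\le c_1n$, then $F=f_k(1)\ne0$ for $|t|\le c_1R$ by Lemma \ref{L:ends}. If $k\le c_1m$, the same argument applies to $g_k$. If $k<2/c_1$, it suffices to note that $|F(t)-1|\le4^k\cdot2|t|/R$ for $|t|\le R/2$. This follows from Lemma \ref{L:crude}, since $F$ has nonnegative Taylor coefficients.

We may therefore assume \eqref{eq:comp}. Let $|\tau|\le\min(c_2,c_3/50)$. Since $r-1\le k/2$, Lemma \ref{L:bulk} applied to $g$ gives
\[
zg_{r-1}(z)=g_{r-1}(1)\prod_{l=1}^r(1+\xi_lw),\qquad g_{r-1}(1)\ne0,\quad|\xi_l|\le50.
\]
With $e_d$ denoting the elementary symmetric polynomials, \eqref{eq:glue} becomes
\[
F=g_{r-1}(1)\sum_{d=0}^re_d(\tau\xi_1,\dots,\tau\xi_r)\,h_d\big|_{w=0}.
\]
By the Grace--Walsh--Szeg\H o theorem, the sum equals $U(\tau,0,\eta)$ for some $|\eta|\le50|\tau|$. It is nonzero by Lemma \ref{L:middle}. Since $R\le k/c_1^2$, this gives the zero-free disk.

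We may take $c\le1/2$. Then $\operatorname{Re}\log F\le k\log4$ in the disk, and \eqref{eq:cum} is Carath\'eodory's inequality.
\end{proof}

\subsection{Proof of Lemma \ref{L:ends}}\label{S:ends}
We first show that it is enough to control an initial part of a logarithm. For polynomials, this principle is familiar from Tur\'an's theory of power sums \cite{Tu}.

\begin{Lemma}\label{L:trunc}
Let $\Phi$ be holomorphic on $|\zeta|\le1$, with $\Phi(0)=1$ and $\log\Phi=\sum\ell_s\zeta^s$ near $0$. Suppose that for some integer $M\ge1$ and some $A>0$,
\[
\sum_{s\le M}|\ell_s|\le AM\quad\text{and}\quad|\Phi|\le e^{AM}.
\]
Then $\Phi\ne0$ for $|\zeta|\le e^{-2A}/2$. If $\Phi$ is a polynomial of degree at most $M$, the second hypothesis follows from the first.
\end{Lemma}

\begin{proof}
Let $L=\sum_{s\le M}\ell_s\zeta^s$. The function $\Phi e^{-L}-1$ vanishes to order $M+1$ and is bounded by $2e^{2AM}$. By Schwarz's lemma its modulus is at most $2e^{2AM}|\zeta|^{M+1}$, which is less than 1 in the stated disk.

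A polynomial $\Phi$ of degree at most $M$ is a truncation of $e^L$. The absolute values of the coefficients of $e^L$ sum to at most $e^{AM}$.
\end{proof}

Let $y_1,\dots,y_v$ be the zeros of $f_v$, and put
\[
P_v=\prod_l(1-y_l\zeta),\qquad N=\zeta\dd_\zeta,\qquad\Pi_v=-N\log P_v=\sum_{s\ge1}\sum_ly_l^s\zeta^s.
\]
With $\zeta=1/z$ we have $zf_v'/f_v=v+\Pi_v$. Write $\lambda=1-\theta_v$. Dividing \eqref{eq:f} by $f_v$ gives $P_{v-1}/P_v=1+X$, where
\[
X=\frac{\lambda\Pi_v-\zeta(v+\Pi_v)}{n-\theta_vv}.
\]
Hence
\begin{equation}\label{eq:Pi}
\Pi_v=\Pi_{v-1}+\frac{NX}{1+X}.
\end{equation}
Under the hypotheses of Lemma \ref{L:ends} we have $|\theta_v|v/n\le|t|/R\le c_1$. Thus $|n-\theta_vv|\ge n/2$ and $|\lambda|v/n\le2c_1\le\epsilon$.

We prove the lemma for an index $V\ge1$, assuming it for all smaller indices. We work modulo $\zeta^{V+1}$, with the submultiplicative norms $\|\sum x_s\zeta^s\|_\rho=\sum_{s\le V}|x_s|\rho^s$. Put
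\[
u=\lfloor V/60\rfloor,\qquad\rho_v=\frac{\epsilon n}V\Big(1-\frac1{2V}\Big)^{v-u}\quad(u\le v\le V).
\]
We claim that $\|\Pi_v\|_{\rho_v}\le v$ for $u\le v\le V$. This holds for $v=u$, since the zeros of $f_u$ have modulus at most $Ku/n\le1/(2\rho_u)$.

Suppose that it holds for $v-1$. For $\rho\le\rho_{v-1}$, let $a=\|\Pi_v\|_\rho$ and $b=\|N\Pi_v\|_\rho$. Note that $b\le Va$ and $\rho v/n\le\epsilon$. If $a\le2v$, then
\[
\|X\|_\rho\le10\epsilon\le\tfrac12,\qquad\|NX\|_\rho\le\frac{4\epsilon b}v+6\epsilon.
\]
Since $v>V/60$, equation \eqref{eq:Pi} then gives
\begin{equation}\label{eq:ab}
a\le v-1+12\epsilon+\frac{8\epsilon b}v\le v+\frac b{4V},
\end{equation}
and in particular $a\le4v/3$. Now $a$ is continuous in $\rho$ and vanishes at $\rho=0$. Hence it never reaches $2v$, and \eqref{eq:ab} holds at $\rho=\rho_{v-1}$. For $s\le V$ we have $(1-1/(2V))^s\le1-s/(4V)$. Therefore
\[
\|\Pi_v\|_{\rho_v}\le a-\frac b{4V}\le v,
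\]
which proves the claim.

We apply Lemma \ref{L:trunc} to $P_V(\rho_V\zeta)$, with $M=V$ and $A=1$. Since $\rho_V\ge\epsilon n/(2V)$, every zero of $f_V$ has modulus at most $4e^2V/(\epsilon n)<KV/n$. \qed

\subsection{Proof of Lemma \ref{L:bulk}}
Since $v_1\ge c_1n/2$, for $v\ge v_1$ we have
\[
|\theta_v|\le\frac{2c_2}{c_1}\le\frac1{100},\qquad|\theta_{v+1}-\theta_v|\le\frac{4c_2}{c_1^2n}=\frac1{32n}.
\]
Hence $|z_v-1|\le1/99$ and $|z_{v+1}-z_v|\le1/(16n)$. The disks $D_v$ therefore decrease and lie in $|w|\le1/2$. For $v\le k/2$ they contain $|w|\le1/50$. For $v\le v_1$, Lemma \ref{L:ends} gives \eqref{eq:logder} on all of $|w|\le1/2$.

It remains to pass from $v-1$ to $v>v_1$. We use the boundary point argument of Jack \cite{J}, as in the theory of Briot--Bouquet differential subordinations \cite{MM}. Let $\varphi=zf_{v-1}$. By induction, $\varphi\ne0$ and $|\varphi'/\varphi|\le4v-2$ on $D_v$. With $Q=f_v'/f_v$ and $\lambda=1/z_v$, equation \eqref{eq:f} says that
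\[
J:=p+\lambda(z-z_v)Q=p\varphi/f_v.
\]
Taking logarithmic derivatives,
\begin{equation}\label{eq:BB}
\frac{\varphi'}\varphi=Q+\frac\lambda J\big(Q+(z-z_v)Q'\big).
\end{equation}
At the center we have $f_v(z_v)=\varphi(z_v)\ne0$ and $\varphi'/\varphi=(1+\lambda/p)Q$. Thus $|Q(z_v)|<4v$.

Suppose that \eqref{eq:logder} fails on $D_v$. Then $D_v$ contains a point where $|Q|=4v$, and we let $z$ be such a point closest to $z_v$. On the disk with center $z_v$ and boundary through $z$, the function $Q$ is holomorphic and has maximal modulus at $z$. Hence $(z-z_v)Q'=\ell Q$ at $z$ for some real $\ell\ge0$. Moreover,
\[
\operatorname{Re}(J/\lambda)\ge p\operatorname{Re}z_v-\frac p{16n}\cdot4v>0.
\]
By \eqref{eq:BB}, $|\varphi'/\varphi|=4v\,|1+(1+\ell)\lambda/J|>4v$ at $z$. This is a contradiction. \qed

\subsection{Proof of Lemma \ref{L:middle}}\label{S:middle}
We verify the two hypotheses of Lemma \ref{L:trunc}, beginning with the bound on $|U|$. Let $0\le t<R$ and $d\le v\le k/2$. Since $m-v\ge d$, equation \eqref{eq:coef} for $g$ gives $2g_v[d]\ge g_{v-1}[d]+g_{v-1}[d-1]$. It follows that $(zg_{r-1})[d]\ge2^{-k}\binom rd$ for all $d$. By \eqref{eq:glue} and Lemma \ref{L:crude}, $U(\frac12,0,\frac12)\le2^kF(k/2)\le8^k$. The Taylor coefficients of $U$ are nonnegative, so
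\begin{equation}\label{eq:Ubound}
|U(\tau,0,\eta)|\le8^k\qquad(|\tau|,|\eta|\le1/2).
\end{equation}

To bound $\log U$, we derive a differential equation and use majorants, as in the Cauchy--Kovalevskaya theorem. Differentiating \eqref{eq:f} $d$ times, with $v=v_0+d$, gives
\[
(q_0+d)(p_0+w\dd_w)h_d=k(z\dd_w+d)(\tau h_d+h_{d-1})\qquad(1\le d\le r).
\]
We multiply by $d\binom rd\eta^{d-1}$ and sum, obtaining
\begin{equation}\label{eq:U}
(q_0+1+\eta\dd_\eta)(p_0+w\dd_w)\dd_\eta U=k(z\dd_w+1+\eta\dd_\eta)(r+\tau\dd_\eta-\eta\dd_\eta)U.
\end{equation}

Since $U(0,0,0)=1$, we can define formal power series
\[
X=k^{-1}\dd_w\log U,\qquad Y=k^{-1}\dd_\eta\log U
\]
and operators
\[
\mathsf W=wX+\frac{w\dd_w}k,\qquad\mathsf H=\eta Y+\frac{\eta\dd_\eta}k,\qquad\mathsf T=\tau Y+\frac{\tau\dd_\eta}k.
\]
Let $\mathsf G=r/k+\mathsf T-\mathsf H$. Since $\dd_w$ commutes with the last operator in \eqref{eq:U}, division by $k^3U$ gives
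\begin{equation}\label{eq:Y}
\Big(\frac{q_0+1}k+\mathsf H\Big)\Big(\frac{p_0}k+\mathsf W\Big)Y=(1+w)\,\mathsf GX+\Big(\frac1k+\mathsf H\Big)\mathsf G1.
\end{equation}
Both $(q_0+1)/k$ and $p_0/k$ are at least $1/2$. We also have
\begin{equation}\label{eq:X}
X=X_0+\int_0^\eta\dd_wY\,d\eta,\qquad X_0=\frac{f_{v_0}'}{kf_{v_0}}.
\end{equation}

None of the operators in \eqref{eq:Y} and \eqref{eq:X} lowers the total degree. We may therefore work modulo terms of degree greater than $M=\lfloor k/768\rfloor$. Let $\sigma=1/96$ and $0<\rho\le c_2/2$. We use the weighted $\ell^1$-norm given on monomials by
\[
\|w^i\eta^j\tau^l\|=\binom{i+j}i^{-1}\sigma^j\rho^{i+j+l}.
\]
It is submultiplicative by Vandermonde's identity. Applying the operators to monomials, we find
\[
\|w\dd_w\|,\ \|\eta\dd_\eta\|\le M,\qquad\|\tau\dd_\eta\|\le M/\sigma\le k/8,\qquad\Big\|\int_0^\eta\dd_w\Big\|\le\sigma.
\]
By Lemma \ref{L:bulk}, $|X_0|\le2$ for $|\tau|,|w|\le c_2$. Cauchy's estimates give $\|X_0\|\le8$, and so $\|X\|\le8+\|Y\|/96$.

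Suppose that $\rho(\|X\|+\|Y\|)\le1/8$. Then $\mathsf W$, $\mathsf H$ and $\mathsf T$ have norm at most $1/4$, and $\|\mathsf G\|\le3/2$. Each factor on the left of \eqref{eq:Y} has an inverse of norm at most 4. Hence
\[
\|Y\|\le48\|X\|+30\le414+\|Y\|/2.
\]
It follows that $\|X\|+\|Y\|\le845$, and thus $\rho(\|X\|+\|Y\|)<1/16$. The last quantity is continuous in $\rho$ and tends to 0 with $\rho$, so it never reaches $1/8$. We conclude that $\|Y\|\le845$ at $\rho=c_2/2$.

At $w=0$ we have
\[
\log U=\log f_{v_0}(1)+k\int_0^\eta Y\,d\eta.
\]
By Lemmas \ref{L:crude} and \ref{L:bulk} and Carath\'eodory's inequality, the coefficient of $\tau^s$ in $\log f_{v_0}(1)$ has modulus at most $3kc_2^{-s}$. Let $|\tau|,|\eta|\le\sigma c_2/2$. Then the absolute values of the terms of degree at most $M$ in $\log U(\tau,0,\eta)$ sum to at most $4k$.

Since $M\ge k/1536$, this and \eqref{eq:Ubound} show that Lemma \ref{L:trunc} applies to $\zeta\mapsto U(\zeta\tau,0,\zeta\eta)$ with an absolute constant $A$. This proves Lemma \ref{L:middle}. \qed

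\section{Some consequences of the theorem}\label{S:cons}

Let $Z$ be $C_{k,m,n}$ normalized to have mean 0 and variance 1, and let $\mathcal N$ be a standard normal variable.

\begin{Thm}\label{T:BE}
Uniformly in $1\le k\le m,n$,
\[
\sup_x|\Pr(Z\le x)-\Pr(\mathcal N\le x)|=O(k^{-1/2}).
\]
There is an absolute constant $c'>0$ such that, uniformly for $0\le x\le c'\sqrt k$,
\[
\frac{\Pr(\pm Z>x)}{\Pr(\mathcal N>x)}=e^{O(x^3/\sqrt k)}\Big(1+O\Big(\frac{1+x}{\sqrt k}\Big)\Big).
\]
\end{Thm}

\begin{proof}
By \eqref{eq:cum} and the variance bound in Lemma \ref{L:crude},
\[
|\kappa_s(Z)|\le3k\,s!\,\big(c\sqrt{k/8}\big)^{-s}\le s!/\Delta^{s-2}\qquad(s\ge3),
\]
where $\Delta=c^3\sqrt{k/8}/24$. For any normalized random variable whose cumulants satisfy the last bound, both statements hold with $\Delta$ in place of $\sqrt k$ and with absolute constants \cite[Lemma 2.3 and Corollary 2.1]{SS}.
\end{proof}

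For $k=m=n$ the order $n^{-1/2}$ cannot be improved. Indeed, take a Schwartz function $\psi$ with compactly supported Fourier transform and $\E\psi'''(\mathcal N)\ne0$. Expanding the characteristic function of $Z$ in cumulants gives
\[
\E\psi(Z)-\E\psi(\mathcal N)=\tfrac16\kappa_3(Z)\,\E\psi'''(\mathcal N)+O(1/n).
\]
The right side has exact order $n^{-1/2}$, since $\gamma_3\ne0$. The left side is at most $\|\psi'\|_1$ times the supremum in Theorem \ref{T:BE}.

W\"astlund \cite{W26} noticed that the density of $C_3$ appears to be log-concave, and left open whether this holds in general. It does, and this yields a local limit theorem.

\begin{Thm}
The density of $C_{k,m,n}$ is log-concave. If $k\to\infty$, with arbitrary $m,n\ge k$, the density of $Z$ converges uniformly to the standard normal density.
\end{Thm}

\begin{proof}
Fix a $k$-assignment. The nonnegative matrices for which it is optimal form a convex cone, and the restriction to this cone of the joint density of the entries is log-concave. The cost of the assignment is a linear function. By Pr\'ekopa's theorem on marginals \cite{Pr}, the image of the restricted measure under this function has a log-concave density. By symmetry this density is the same for every $k$-assignment, so the density of $C_{k,m,n}$ is a multiple of it.

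Log-concave densities that converge weakly to a continuous density converge uniformly \cite[Proposition 2]{CuS}. The second statement therefore follows from Theorem \ref{T:BE}.
\end{proof}

\section{Asymptotic consequences}\label{S:asym}

We now prove Theorem \ref{T:limit}. Let $k=m=n$ be large, and put $t=n\tau$ and $x=v/n$. All logarithms are chosen to vanish at $\tau=w=0$.

In the basis $(z-z_v)^s$, equation \eqref{eq:f} multiplies the coefficients of $zf_{v-1}$ by $p/(p+s/z_v)$. Thus $f_v(z_v)=z_vf_{v-1}(z_v)$. Letting $p\to0$ in the identity $F=f_k(1)$, we also get $F=z_nf_{n-1}(z_n)$. By Lemma \ref{L:bulk}, each step changes $\log f_v(z_v)$ by $O(1)$. Hence
\begin{equation}\label{eq:last}
\log F=\log f_v(z_v)+O(n-v)\qquad(v_1\le v<n,\ |\tau|\le c_2).
\end{equation}

Let $S^{(n)}(x;\tau,w)=n^{-1}\log f_v(1+w)$, and fix $x_1<1$. For $x\le x_1$, the estimate \eqref{eq:logder} holds in a neighborhood of $\tau=w=0$ that depends only on $x_1$. Together with Lemma \ref{L:crude} and Carath\'eodory's inequality, this shows that every Taylor coefficient of $S^{(n)}$ is $O(x)$, uniformly in $n$.

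By \eqref{eq:f}, the series $S^{(n)}$ satisfies
\begin{equation}\label{eq:HJ}
\dd_xS=\log(1+w)-\log\Big(1-\frac{\tau(1+w)/x-w}{1-x}\,\dd_wS\Big)
\end{equation}
with $\dd_x$ replaced by the backward difference quotient of step $1/n$. Its coefficients, interpolated linearly, are therefore uniformly Lipschitz on compact subsets of $0<x<1$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence converging coefficientwise to a formal solution $S=\sum s_{ij}(x)\tau^iw^j$ of \eqref{eq:HJ} with $s_{ij}(x)=O(x)$ at 0.

Order the pairs $(i,j)$ first by $i+j$ and then by $i$. Equation \eqref{eq:HJ} expresses
\[
s_{ij}'+\frac j{1-x}s_{ij}
\]
as a polynomial in $1/x$ and the quotients $s_{i'j'}/(1-x)$, for earlier pairs with $j'\ge1$. Hence $S$ is unique, and the whole sequence converges. The same induction shows that, for $j\ge1$, the quotient $s_{ij}/(1-x)$ grows at most like a power of $|\log(1-x)|$ as $x\to1$. In particular, $s_{ij}\to0$ for $j\ge1$.

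By \eqref{eq:last}, the coefficient of $\tau^s$ in $n^{-1}\log F$ is within $O(1-x)$ of that in $S^{(n)}(x;\tau,\tau/(x-\tau))$. Letting first $n\to\infty$ and then $x\to1$, we see that $\gamma_s$ exists, and that
\[
\gamma_s=s!\lim_{x\to1}s_{s0}(x).
\]

\subsection{An example: The third cumulant}
Put $w=\tau\omega$ and $S=\sum_j\tau^jS_j(x,\omega)$. We abbreviate
\[
a=\frac1x,\quad b=\frac1{1-x},\quad A=\log a,\quad B=\log b,\quad\delta=a-\omega,\quad D=\dd_x-b\delta\,\dd_\omega.
\]
The first order of \eqref{eq:HJ} is $DS_1=\omega$, which gives $b\,\dd_\omega S_1=B$. With $E=b\,\dd_\omega S_2$, the next two orders are
\begin{align*}
DS_2&=-\tfrac12\omega^2+a\omega B+\tfrac12\delta^2B^2,\\
DS_3&=\tfrac13\omega^3+\tfrac13\delta^3B^3+a\omega\delta B^2+(a\omega+\delta^2B)E.
\end{align*}

Along the curve $\omega=bA$, the operator $D$ is the total derivative in $x$. On this curve $S_3$ tends to 0 as $x\to0$, and to $\gamma_3/6$ as $x\to1$. Differentiating the equation for $S_2$ in $\omega$ gives $DE=b(aB-\omega-\delta B^2)$. So on the curve,
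\[
E=\omega(B^2-B)-\Gamma,\qquad\text{where }\Gamma(x)=\int_0^xb^2AB.
\]
We insert this into $DS_3$ and subtract the derivative of
\[
(1-x)\,\omega^2\big((1-B)\Gamma+\omega(B^3/3-B^2/2)\big),
\]
which vanishes at both ends. The result is $\gamma_3/6=T_1+T_2+T_3$, where
\[
T_1=\int_0^1\frac{b^3A^3+a^3B^3}3,\quad T_2=\int_0^1ab^2A^2\Big(\frac{B^2}2-B\Big),\quad T_3=\int_0^1(abA-a^2B)\Gamma.
\]

Let $J_{ij}=\int_0^1aA^iB^j$ and $K_{ij}=\int_0^1a^2A^iB^j$. The $J_{ij}$ are classical Euler sums:
\begin{gather*}
J_{01}=\zeta(2),\quad J_{02}=2\zeta(3),\quad J_{11}=\zeta(3),\quad J_{03}=6\zeta(4),\\
J_{12}=\tfrac12\zeta(4),\quad J_{21}=2\zeta(4),\quad J_{22}=8\zeta(5)-4\zeta(2)\zeta(3).
\end{gather*}
Integration by parts, with $1-a$ as the primitive of $a^2$, gives
\[
K_{ij}=i(J_{i-1,j}-K_{i-1,j})+jJ_{i,j-1}\qquad(j\ge2).
\]
With $L=\int_0^xaB$, the same step gives $\int_0^1a^2BL=2\zeta(2)-\zeta(3)$, and then
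\[
\int_0^1a^2ABL=-4\zeta(2)+5\zeta(3)+\tfrac74\zeta(4).
\]
Using $ab=a+b$ and the symmetry $x\leftrightarrow1-x$, and changing the order of integration in $T_3$, we obtain
\begin{align*}
T_1&=K_{02}+J_{02}=2\zeta(2)+2\zeta(3),\\
T_2&=\tfrac12K_{22}+J_{22}-K_{12}-J_{12}-J_{21}=4\zeta(2)-8\zeta(3)+J_{22},\\
T_3&=\int_0^1a^2AB\big(L+\tfrac12B^2-B-(b-1)A\big)\\
&=\int_0^1a^2ABL+\tfrac12K_{13}-K_{12}-J_{12}-J_{21}=-2\zeta(2)-2\zeta(3)+3\zeta(4).
\end{align*}
Six times the sum is \eqref{eq:g3}. This completes the proof of Theorem \ref{T:limit}.

\section{Remarks}

The constant $c$ given by our proof is extremely small, mainly because of Lemma \ref{L:trunc}. Conjecture \ref{C:disk}, with the exact radius $R$, remains open. By Pringsheim's theorem it would follow if all cumulants of $C_{k,m,n}$ were nonnegative, since $\log F$ is analytic at every point of $[0,R)$.

Equation \eqref{eq:HJ} determines each $\gamma_s$ by finitely many integrations. We have not shown that $\gamma_s\ne0$ for $s\ge4$. For these $s$, the order in Conjecture \ref{C:cum} is thus established as an upper bound, with a limiting constant.

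\begin{thebibliography}{99}
\bibitem{A} D. Aldous, The $\zeta(2)$ limit in the random assignment problem, \emph{Random Structures Algorithms} 18 (2001), 381--418.
\bibitem{AS} S. E. Alm and G. B. Sorkin, Exact expectations and distributions for the random assignment problem, \emph{Combin. Probab. Comput.} 11 (2002), 217--248.
\bibitem{CS} D. Coppersmith and G. B. Sorkin, Constructive bounds and exact expectations for the random assignment problem, \emph{Random Structures Algorithms} 15 (1999).
\bibitem{CuS} M. Cule and R. Samworth, Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density, \emph{Electron. J. Stat.} 4 (2010), 254--270.
\bibitem{J} I. S. Jack, Functions starlike and convex of order $\alpha$, \emph{J. London Math. Soc.} (2) 3 (1971), 469--474.
\bibitem{LW00} S. Linusson and J. W\"astlund, A generalization of the random assignment problem, arXiv:math/0006146.
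\bibitem{LW04} S. Linusson and J. W\"astlund, A proof of Parisi's conjecture on the random assignment problem, \emph{Probab. Theory Related Fields} 128 (2004), 419--440.
\bibitem{MM} S. S. Miller and P. T. Mocanu, \emph{Differential Subordinations: Theory and Applications}, Marcel Dekker, 2000.
\bibitem{Mo} G. Mordant, A central limit theorem for the random assignment problem, arXiv:2608.05123.
\bibitem{NPS} C. Nair, B. Prabhakar and M. Sharma, Proofs of the Parisi and Coppersmith--Sorkin random assignment conjectures, \emph{Random Structures Algorithms} 27 (2005), 413--444.
\bibitem{Pr} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
\bibitem{RS} Q. I. Rahman and G. Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, 2002.
\bibitem{SS} L. Saulis and V. A. Statulevi\v cius, \emph{Limit Theorems for Large Deviations}, Kluwer, 1991.
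\bibitem{Tu} P. Tur\'an, \emph{On a New Method of Analysis and its Applications}, Wiley, 1984.
\bibitem{W10} J. W\"astlund, The mean field traveling salesman and related problems, \emph{Acta Math.} 204 (2010), 91--150.
\bibitem{W26} J. W\"astlund, Moment generating functions in combinatorial optimization: Bipartite matching, arXiv:2602.07563.
\end{thebibliography}

\end{document}
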